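\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
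\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title[Interval spectrum on the strip]{Interval spectrum with positive Lyapunov exponents on the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For scalar one-frequency Schr\"odinger operators with analytic potentials, a positive Lyapunov exponent forces Cantor spectrum. We show that this is false on the strip.
For every irrational frequency we construct a real analytic matrix potential for which all Lyapunov exponents are positive at every energy, while the spectrum contains an interval. The density of states is positive and real analytic inside this interval.
The width can be taken to be $12$ for Hermitian potentials and $24$ for real symmetric ones.
On wider strips, one can arrange that the whole spectrum is an interval, or that only the diagonal of the potential depends on the phase.
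The proof realizes the real part of a perturbed electric quantum walk, exactly, as the low-energy part of a Schr\"odinger operator.
Its main ingredient is a transversality property of the walk, which allows errors of infinite range to be compensated by nearest neighbor terms. No small divisors occur.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about one-frequency Schr\"odinger operators on the strip of width $m$,
\begin{align}\label{eq:H}
 [H(x)u](n)=u(n+1)+u(n-1)+V(x+n\omega)u(n),\qquad u\in\ell^2(\Z,\C^m).
\end{align}
Here $V$ is a real analytic map from $\T=\R/\Z$ to the Hermitian $m\times m$ matrices, and $\omega$ is irrational.
We write $\Sigma$ for the spectrum, which does not depend on $x$, and $\nu$ for the density of states (DOS) measure.
The transfer matrices at a real energy $E$ have Lyapunov exponents $\pm L_1(E),\dots,\pm L_m(E)$, where $L_1(E)\geq\dots\geq L_m(E)\geq0$.

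\begin{theorem}\label{thm:main}
Let $\omega$ be irrational, let $L_*>0$, and let $m\geq12$. There exist a real analytic Hermitian potential $V$ of width $m$ and a nondegenerate compact interval $I_0$ such that
\begin{enumerate}
\item $L_m(E)\geq L_*$ for every $E\in\R$;
\item $I_0$ is a connected component of $\Sigma$;
\item $\nu$ has a strictly positive, real analytic density in the interior of $I_0$.
\end{enumerate}
If $m\geq24$, then $V$ can be chosen real symmetric.
\end{theorem}

At the cost of a larger width, all gaps can be removed.

\begin{corollary}\label{cor:single}
For every irrational $\omega$ and every $L_*>0$ there exist a width $m$ and a real analytic, real symmetric potential $V$ such that $L_m(E)\geq L_*$ for all $E\in\R$ and $\Sigma$ is a single interval.
\end{corollary}

The phenomenon also occurs for scalar quasi-periodic potentials on chains that are coupled by a constant matrix.

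\begin{theorem}\label{thm:diag}
Let $\omega$ be irrational, let $L_*>0$, and let $m=288$. There exist a constant real symmetric matrix $T$ and real analytic functions $v_1,\dots,v_m:\T\to\R$ such that, for
\begin{align*}
 V(x)=T+\diag\bigl(v_1(x),\dots,v_m(x)\bigr),
\end{align*}
the spectrum contains a nondegenerate interval on which $L_m(E)\geq L_*$.
\end{theorem}

The situation for $m=1$ is the opposite one.
The almost Mathieu operator has Cantor spectrum at every irrational frequency and nonzero coupling. This is the Ten Martini Problem, solved by Avila and Jitomirskaya~\cite{AJ} after work of Puig~\cite{Puig} and many others.
For general analytic potentials, Goldstein and Schlag~\cite{GS} proved that the spectrum is nowhere dense in the region of positive Lyapunov exponent, for almost every frequency.
Ge, Jitomirskaya, and You obtained Cantor spectrum at all irrational frequencies, first for Type~I operators~\cite{GJY1} and then throughout this region~\cite{GJY2}, thereby proving a conjecture of You.
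Han, Schlag, and Yang~\cite{HSY} gave a different proof for Diophantine frequencies, by excluding spectral intervals in this region on which the DOS is analytic.
Li, You, and Zhou~\cite{LYZ} showed that the whole spectrum is a Cantor set for typical analytic potentials.

Intervals are known to appear in two neighboring settings.
Argentieri and Avila have announced small analytic scalar potentials with intervals in the spectrum, see the account in~\cite{GJY2}. The Lyapunov exponent vanishes in these examples.
Goldstein, Schlag, and Voda~\cite{GSV} found interval spectrum at large coupling, but with at least two frequencies.

Much of the one-frequency theory has been carried over from the line to the strip.
Kotani theory was extended by Kotani and Simon~\cite{KS}, and the quantization of the acceleration~\cite{Avila} by Avila, Jitomirskaya, and Sadel~\cite{AJS}.
Positivity of all exponents at large coupling was proved by Duarte and Klein~\cite{DK}.
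For Anderson localization see Bourgain and Jitomirskaya~\cite{BJ}, Klein~\cite{Klein}, and Han and Schlag~\cite{HS}.
To our knowledge, it has remained open whether the Cantor spectrum theorem extends as well.
Theorem~\ref{thm:main} shows that it does not, at any irrational frequency, no matter how large the exponents are assumed to be.

The closest precedent for our examples is unitary.
Quantum walks in an electric field were studied in~\cite{CRW,CW}, and Yang~\cite{Yang} proved for a family of such walks that the spectrum is the whole circle at every irrational field.
If $U$ is such a walk, then $U+U^*$ is a block Jacobi matrix with spectrum $[-2,2]$. Its hopping, however, depends on the phase and is far from unitary.
The work in this paper consists in reaching the identity hopping of~\eqref{eq:H}.

Our potentials depend on $\omega$ and come from the implicit function theorem.
We do not claim that the widths are optimal. We do not decide whether $V$ can be a trigonometric polynomial, or whether $T$ in Theorem~\ref{thm:diag} can be the Laplacian of a path, as in~\cite{BJ}.

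\subsection{Outline of the proof}
\

In the scalar case, gaps are created by resonances between two localized states whose eigenvalues move in opposite directions as $x$ varies~\cite{GS}.
Suppose instead that the eigenvalues of a unitary operator $U(x)$ all turn in the same direction.
The operator $U+U^*$ still has eigenvalues with both slopes at the energy $2\cos2\pi t$. But these come from the distinct eigenvalues $e^{\pm2\pi it}$ of $U$, so they do not repel each other.
This picture only serves as motivation.
In Section~\ref{sec:walk} we choose an electric walk $U_0$ with four components. A shift of the phase into the complex plane shows that, for every unitary $U$ near $U_0$, the operator $U+U^*$ has spectrum $[-2,2]$ and an analytic DOS.

To imitate the hopping of $U_0+U_0^*$, we let $V(x)$ be very large off a moving four-dimensional subspace of $\C^{12}$, with orthonormal frame $w(x)$.
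At low energies the Laplacian then acts through the overlap matrix $w(x)^*w(x+\omega)$, which can be prescribed.
This is a Schrieffer--Wolff reduction~\cite{SW}, used in the manner of the perturbative gadgets of~\cite{KKR}.
It produces the desired operator only up to an error of infinite range.
An approximation is not sufficient here, because an arbitrarily small error may open a dense set of gaps.

The main step, Proposition~\ref{prop:trans}, removes this difficulty.
It states that every self-adjoint operator with sufficiently fast off-diagonal decay is the sum of a nearest neighbor operator and a first order variation of $U+U^*$.
The proof lowers the range by one unit at a time. Each step requires the solution of scalar equations
\begin{align*}
 g(x)Y(x+\omega)-\tilde g(x)Y(x)=F(x),
\end{align*}
where $g$ and $\tilde g$ come from the hopping of $U_0$ to the right and to the left, respectively.
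We design $U_0$ so that one of $|g|,|\tilde g|$ always dominates the other. The equations are then solved by Neumann series, with no loss of analyticity and no condition on $\omega$.
In Section~\ref{sec:embed}, the implicit function theorem yields a potential for which the low-energy part of $H$ is exactly equivalent to a multiple of $U+U^*$.

Section~\ref{sec:positive} bounds the smallest Lyapunov exponent from below, uniformly in the size of the large part of the potential. The method is that of Sorets--Spencer~\cite{SS} and Duarte--Klein~\cite{DK}.
A second reduction, in Section~\ref{sec:diag}, moves the phase dependence to the diagonal.

\subsection{AI Declaration}
\

The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

The irrational number $\omega$ is fixed from now on. We set
\begin{align*}
 e(x)=e^{2\pi ix},\qquad \delta=\tfrac1{20},\qquad \T_\delta=\{x\in\C/\Z:|\operatorname{Im}x|<\delta\}.
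\end{align*}
Matrices carry the operator norm, and $I$ denotes an identity matrix. Smoothness of maps between Banach spaces is understood over $\R$.

\subsection{An algebra of quasi-periodic operators}\label{sec:algebra}
\

Let $\cB^{p\times q}$ be the space of bounded holomorphic maps $\T_\delta\to\C^{p\times q}$, with the supremum norm and the involution $F^*(x)=F(\bar x)^*$.
For $R\geq1$, let $\cA_R^{p\times q}$ be the Banach space of series
\begin{align*}
 A=\sum_{k\in\Z}A_kS^k,\qquad A_k\in\cB^{p\times q},\qquad \|A\|_R=\sum_{k\in\Z}\|A_k\|R^{|k|}<\infty.
\end{align*}
Products and adjoints are defined by the rules
\begin{align*}
 SF=F(\cdot+\omega)S,\qquad (FS^k)^*=S^{-k}F^*.
\end{align*}
Then $\|AB\|_R\leq\|A\|_R\|B\|_R$ and $\|A^*\|_R=\|A\|_R$.
We regard $\cB^{p\times q}$ as a subspace of $\cA_R^{p\times q}$. The subscript $\sa$ indicates the real subspace of self-adjoint elements. Finally, $\Delta=S+S^{-1}$.

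For $x\in\T_\delta$, define an operator $\pi_x(A):\ell^2(\Z,\C^q)\to\ell^2(\Z,\C^p)$ by
\begin{align*}
 [\pi_x(A)u](n)=\sum_kA_k(x+n\omega)u(n+k).
\end{align*}
Thus $H(x)=\pi_x(\Delta+V)$. The map $\pi_x$ is multiplicative, $\|\pi_x(A)\|\leq\|A\|_R$, and $\pi_x(A)^*=\pi_{\bar x}(A^*)$.
For real $x$, the operator $\pi_x(A)$ is norm continuous in $x$ and unitarily equivalent to $\pi_{x+\omega}(A)$.
Consequently, if $A$ is self-adjoint, then the spectrum of $\pi_x(A)$ is the same for all $x\in\T$. We denote it by $\spec A$.

For $A\in\cA_R^{p\times p}$ put
\begin{align*}
 \tau(A)=\int_\T\tr A_0(x)\,dx.
\end{align*}
Translation invariance of the integral gives $\tau(AB)=\tau(BA)$, also for rectangular $A$ and $B$. By Cauchy's theorem,
\begin{align}\label{eq:shift}
 |\tau(A)|\leq p\sup_{x\in\T}\|\pi_{x+iy}(A)\|,\qquad |y|<\delta.
\end{align}
The DOS measure of a self-adjoint or unitary $A\in\cA_R^{p\times p}$ is the probability measure $\nu_A$ given by
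\begin{align*}
 \int\varphi\,d\nu_A=\frac1p\int_\T\tr\bigl[\varphi(\pi_x(A))\bigr](0,0)\,dx.
\end{align*}
Its moments are $\tau(A^n)/p$. If $A$ is self-adjoint, its support is contained in $\spec A$.

\subsection{Transfer matrices and Lyapunov exponents}
\

Let $V\in\cB^{m\times m}_\sa$, $E\in\R$, and $|y|<\delta$. We denote by $L_1(y,E)\geq\dots\geq L_{2m}(y,E)$ the Lyapunov exponents of the cocycle
\begin{align*}
 x\longmapsto\begin{pmatrix}E-V(x+iy)&-I\\ I&0\end{pmatrix}
\end{align*}
over the rotation by $\omega$, so that $L_k(E)=L_k(0,E)$.
The sums $L^k=L_1+\dots+L_k$ are the top exponents of the exterior powers. By subharmonicity they are convex in $y$, see~\cite{AJS}. Set
\begin{align*}
 \cI_V(y,E)=\int_\T\log\bigl|\det(V(x+iy)-E)\bigr|\,dx.
\end{align*}
The next lemma is a version of the convexity argument in~\cite{SS,DK}. We include the proof because we need a bound that does not involve $\|V\|$.

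\begin{lemma}\label{lem:LE}
Let $0<y_1<y_2<\delta$ and $\mu\geq4$. Suppose that
\begin{align}\label{eq:invbound}
 \bigl\|(V(x+iy_j)-E)^{-1}\bigr\|\leq\mu^{-1},\qquad x\in\T,\quad j=1,2.
\end{align}
Then
\begin{align*}
 L_m(E)\geq\log\frac\mu2-\frac{y_1}{y_2-y_1}\bigl(\cI_V(y_2,E)-\cI_V(y_1,E)+m\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We omit $E$ from the notation. Since $V(x-iy)=V(x+iy)^*$, the function $\cI_V$ is even and \eqref{eq:invbound} also holds at $-y_j$.
Fix $y\in\{\pm y_1,\pm y_2\}$ and write $F(x)=E-V(x+iy)$.
The map $X\mapsto(F-X)^{-1}(\cdot-\omega)$ sends the closed ball of radius $2/\mu$ in $C(\T,\C^{m\times m})$ into itself, with Lipschitz constant at most $4/\mu^2$.
Its fixed point satisfies $X(x+\omega)=(F(x)-X(x))^{-1}$, and therefore
\begin{align*}
 \begin{pmatrix}I&0\\-X(x+\omega)&I\end{pmatrix}
 \begin{pmatrix}F(x)&-I\\I&0\end{pmatrix}
 \begin{pmatrix}I&0\\X(x)&I\end{pmatrix}
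 =\begin{pmatrix}F(x)-X(x)&-I\\0&X(x+\omega)\end{pmatrix}.
\end{align*}
The exponents of a block triangular cocycle are those of its diagonal blocks.
The exponents of $F-X$ are at least $\log(\mu/2)>0$, and those of $X(\cdot+\omega)$ are negative.
Hence $L^m(y)=\int_\T\log|\det(F-X)|\,dx$. Since $\|F^{-1}X\|\leq2/\mu^2$, we obtain
\begin{align}\label{eq:atheight}
 L_m(y)\geq\log\frac\mu2,\qquad |L^m(y)-\cI_V(y)|\leq\frac{4m}{\mu^2}\leq\frac m2.
\end{align}
The functions $\bar L^k(y)=\frac12(L^k(y)+L^k(-y))$ are convex and even. Therefore
\begin{align*}
 \bar L^{m-1}(0)\leq\bar L^{m-1}(y_1),\qquad
 \bar L^m(0)\geq\bar L^m(y_1)-\frac{y_1}{y_2-y_1}\bigl(\bar L^m(y_2)-\bar L^m(y_1)\bigr).
\end{align*}
Subtracting the first inequality from the second and inserting \eqref{eq:atheight} proves the lemma.
\end{proof}

\subsection{Elimination of a high-energy subspace}
\

The following is the Schrieffer--Wolff reduction~\cite{SW}, in the standard form of a Riccati equation. It will matter that the reduced operator is smooth at $\eps=0$.

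\begin{lemma}\label{lem:elim}
Let $w_0\in\cB^{m\times r}$ and $Q_0\in\cA_R^{m\times m}$. On a neighborhood of $(0,w_0,Q_0)$ in $\R\times\cB^{m\times r}\times\cA_R^{m\times m}$ there are smooth maps
\begin{align*}
 W=W(\eps,w,Q)\in\cA_R^{m\times r},\qquad h=h(\eps,w,Q)\in\cA_R^{r\times r},\qquad h(0,w,Q)=w^*Qw,
\end{align*}
with the following property. Suppose that $w^*w=I$ and $Q=Q^*$. Then $h=h^*$, and for $\eps\neq0$ the element $A=\eps^{-1}(I-ww^*)+Q$ satisfies
\begin{align}\label{eq:intertwine}
 W^*W=I,\qquad AW=Wh.
\end{align}
Moreover, for $x\in\T$, the spectrum of $\pi_x(A)$ on the orthogonal complement of $\ran\pi_x(W)$ lies within distance $\|\pi_x(Q)\|+1$ of $\eps^{-1}$.
\end{lemma}

\begin{proof}
Write $P=ww^*$ and consider the equation
\begin{align}\label{eq:riccati}
 Z+(I-P)Q(w+\eps Z)-\eps Zw^*Q(w+\eps Z)=0,\qquad Z\in\cA_R^{m\times r}.
\end{align}
At $\eps=0$ it has the solution $Z=-(I-P)Qw$, and the derivative of the left side with respect to $Z$ is the identity.
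The implicit function theorem gives a smooth solution $Z(\eps,w,Q)$. Let
\begin{align*}
 h_1=w^*Q(w+\eps Z),\qquad \Gamma=I+\eps^2Z^*Z.
\end{align*}
We shrink the neighborhood so that $|\eps|\leq\frac12$, $|\eps|\|h_1\|_R<1$, and $|\eps|\|Z\|_R^2\leq1$. The binomial series then defines self-adjoint elements $\Gamma^{\pm1/2}$, and we set
\begin{align*}
 W=(w+\eps Z)\Gamma^{-1/2},\qquad h=\Gamma^{1/2}h_1\Gamma^{-1/2}.
\end{align*}

Now let $w^*w=I$ and $Q=Q^*$. Multiplying \eqref{eq:riccati} on the left by $w^*$ gives $w^*Z=\eps w^*Zh_1$, so $w^*Z=0$.
Hence $(w+\eps Z)^*(w+\eps Z)=\Gamma$ and $W^*W=I$. For $\eps\neq0$, equation \eqref{eq:riccati} also yields
\begin{align*}
 A(w+\eps Z)=Z+(I-P)Q(w+\eps Z)+wh_1=(w+\eps Z)h_1.
\end{align*}
This proves \eqref{eq:intertwine}, and shows that $h=W^*AW$ is self-adjoint. For $\eps=0$, self-adjointness is clear.

Finally, let $\xi$ be a unit vector orthogonal to $\ran\pi_x(W)$. Then $\pi_x(w^*)\xi=-\eps\pi_x(Z^*)\xi$, so $\|\pi_x(P)\xi\|\leq|\eps|\|Z\|_R$. Consequently,
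\begin{align*}
 \bigl|\langle(\pi_x(A)-\eps^{-1})\xi,\xi\rangle\bigr|
 \leq|\eps|^{-1}\|\pi_x(P)\xi\|^2+\|\pi_x(Q)\|\leq1+\|\pi_x(Q)\|.
\end{align*}
By \eqref{eq:intertwine}, the range of $\pi_x(W)$ reduces $\pi_x(A)$, and the last assertion follows.
\end{proof}

\section{An electric quantum walk}\label{sec:walk}

We use the constant $4\times4$ matrices
\begin{align*}
 \sC=\begin{pmatrix}
 0&0&0&-1\\
 0&\frac{\sqrt{15}}4&-\frac14&0\\
 1&0&0&0\\
 0&\frac14&\frac{\sqrt{15}}4&0
 \end{pmatrix},\qquad
 \sN=\begin{pmatrix}
 0&0&1&0\\
 0&0&0&1\\
 0&0&0&0\\
 0&0&0&0
 \end{pmatrix}.
\end{align*}
The matrix $\sC$ is orthogonal, $\sN^2=0$, and $\sN\sN^*+\sN^*\sN=I$. For $0<s\leq\frac12$ and $c=\sqrt{1-s^2}$, define
\begin{align}\label{eq:U0}
 U_0=e(x)\,\sC\bigl(cI+s(\sN S-\sN^*S^{-1})\bigr).
\end{align}
The element $\sN S-\sN^*S^{-1}$ is skew-adjoint with square $-I$, so $U_0$ is unitary.
The coefficients of $S$ in $U_0$ and in $U_0^*$ are $sG_+$ and $sG_-$, respectively, where
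\begin{align*}
 G_+(x)=e(x)\,\sC\sN,\qquad G_-(x)=-e(-x-\omega)\,\sN\sC^*.
\end{align*}
With $G=G_++G_-$ we thus have $\|G\|\leq2e^{2\pi\delta}<3$ and
\begin{align}\label{eq:M0}
 U_0+U_0^*=c\bigl(e(x)\sC+e(-x)\sC^*\bigr)+s\bigl(GS+(GS)^*\bigr).
\end{align}
The matrix $\sC$ was chosen for the sake of the next lemma.

\begin{lemma}\label{lem:basis}
There is a basis of $\C^4$ in which
\begin{align*}
 \sC\sN=\diag(1,\tfrac14,0,0),\qquad \sN\sC^*=\diag(0,0,\tfrac12,-\tfrac12).
\end{align*}
\end{lemma}

\begin{proof}
In terms of the $2\times2$ blocks $\sC_{ab}$ of $\sC$,
\begin{align*}
 \sC\sN=\begin{pmatrix}0&\sC_{11}\\0&\sC_{21}\end{pmatrix},\qquad
 \sN\sC^*=\begin{pmatrix}\sC_{12}^*&\sC_{22}^*\\0&0\end{pmatrix}.
\end{align*}
The eigenvalues of $\sC_{21}$ are $1$ and $\frac14$, and those of $\sC_{12}^*$ are $\pm\frac12$.
Take two eigenvectors of $\sC\sN$ and two of $\sN\sC^*$ that belong to these eigenvalues.
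The product of $\sC\sN$ and $\sN\sC^*$ vanishes in either order, so each matrix annihilates the chosen eigenvectors of the other.
The four vectors are therefore eigenvectors of $\sC\sN+\sN\sC^*$ with distinct eigenvalues, and they form the required basis.
\end{proof}

What matters is that $\frac12$ differs from both $1$ and $\frac14$. The two off-diagonal entries of a unitary $2\times2$ matrix have equal modulus, which is why we use four components instead of the usual two.

For $K\in\cA^{4\times4}_{R,\sa}$, define the unitary element $U_K$ and the self-adjoint element $M_K$ by
\begin{align*}
 U_K=\exp(iK)U_0,\qquad M_K=U_K+U_K^*.
\end{align*}

\begin{proposition}\label{prop:interval}
If $\|K\|_R$ is sufficiently small, then $\spec M_K=[-2,2]$, and $\nu_{M_K}$ has a strictly positive, real analytic density on $(-2,2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:U0}, $\pi_x(U_0)=e(x)\pi_0(U_0)$ for all $x\in\T_\delta$. If $\|K\|_R\leq\pi\delta/2$ and $x$ is real, then
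\begin{align*}
 \|\pi_{x+i\delta/2}(U_K)\|\leq e^{\|K\|_R}e^{-\pi\delta}\leq e^{-\pi\delta/2}.
\end{align*}
It follows from \eqref{eq:shift} that the moments $a_n(K)=\tau(U_K^n)/4$ satisfy
\begin{align}\label{eq:moments}
 |a_n(K)|\leq e^{-\pi\delta n/2},\qquad n\geq0.
\end{align}
Since $a_{-n}=\overline{a_n}$, the measure $\nu_{U_K}$ has the real analytic density $p_K(t)=\sum_{n\in\Z}a_n(K)e(-nt)$ with respect to the parameter $t\in\T$ of the point $e(t)$.

The coefficient of $S^0$ in $U_0^n$ is $e(nx)$ times a constant matrix. Hence $a_n(0)=0$ for $n\neq0$.
Each $a_n$ is continuous in $K$, so \eqref{eq:moments} implies that $p_K\to1$ uniformly as $K\to0$. In particular, $p_K>0$ for small $K$.

The measure $\nu_{M_K}$ is the image of $p_K(t)\,dt$ under $t\mapsto2\cos2\pi t$. Its density at the point $2\cos2\pi t$ is
\begin{align*}
 \frac{p_K(t)+p_K(-t)}{4\pi\sin2\pi t},\qquad 0<t<\tfrac12,
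\end{align*}
which is positive and real analytic. Thus $[-2,2]\subset\spec M_K$. The reverse inclusion holds because $U_K$ is unitary.
\end{proof}

\section{Reduction to nearest neighbors}\label{sec:trans}

In this section $s$ is fixed and all matrices are $4\times4$. The derivative of $K\mapsto M_K$ at $K=0$ is
\begin{align*}
 \cT(K)=i(KU_0-U_0^*K).
\end{align*}
We use this formula for all $K$, self-adjoint or not. A direct computation gives
\begin{align}\label{eq:Tident}
 \cT(K)^*=\cT(K^*),\qquad \cT(U_0YU_0^*-Y)=i[M_0,Y].
\end{align}

\begin{proposition}\label{prop:trans}
If $R$ is sufficiently large, depending on $s$, then the real linear map
\begin{align*}
 \cL:\cB\times\cB_\sa\times\cA_{R,\sa}\longrightarrow\cA_{R,\sa},\qquad
 \cL(J,B,K)=B+JS+(JS)^*+\cT(K),
\end{align*}
has a bounded linear right inverse.
\end{proposition}

We first show that a single term of range $k+1$ can be removed at the expense of terms of shorter range.

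\begin{lemma}\label{lem:top}
There is a constant $C_s$ such that the following holds for every $k\geq1$. To each $F\in\cB$ one can associate $X,Y\in\cB$, depending linearly on $F$, such that $\|X\|+\|Y\|\leq C_s\|F\|$ and
\begin{align}\label{eq:top}
 \cT(XS^k)+i[M_0,YS^k]=FS^{k+1}+F'S^k+F''S^{k-1},
\end{align}
where $\|F'\|+\|F''\|\leq C_s\|F\|$.
\end{lemma}

\begin{proof}
The elements $U_0$, $U_0^*$, and $M_0$ only involve $S^{-1},S^0,S^1$. Hence the left side of \eqref{eq:top} only involves $S^{k-1},S^k,S^{k+1}$, and its coefficients are bounded by an absolute constant times $\|X\|+\|Y\|$.
It remains to make the coefficient of $S^{k+1}$ equal to $F$. With $\tilde F=F/(is)$, this is the equation
\begin{align}\label{eq:topeq}
 X(x)G_+(x+k\omega)-G_-(x)X(x+\omega)+G(x)Y(x+\omega)-Y(x)G(x+k\omega)=\tilde F(x).
\end{align}
It contains no adjoints, so we may write it in the basis of Lemma~\ref{lem:basis}. This changes norms by bounded factors. In that basis,
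\begin{align*}
 G_+=\diag(g_1,g_2,0,0),\qquad G_-=\diag(0,0,g_3,g_4),
\end{align*}
where $g_1=4g_2=e(x)$ and $g_4=-g_3=\frac12e(-x-\omega)$. Thus
\begin{align}\label{eq:gbounds}
 \alpha_ae^{-2\pi\delta}\leq|g_a|\leq\alpha_ae^{2\pi\delta}\quad\text{on }\T_\delta,\qquad
 (\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(1,\tfrac14,\tfrac12,\tfrac12).
\end{align}
We look for a block diagonal $X$ and a block off-diagonal $Y$, with respect to the splitting $\{1,2\}\cup\{3,4\}$ of the indices. Then \eqref{eq:topeq} decouples into the scalar equations
\begin{align*}
 X_{ab}(x)g_b(x+k\omega)&=\tilde F_{ab}(x),&& a,b\in\{1,2\},\\
 -g_a(x)X_{ab}(x+\omega)&=\tilde F_{ab}(x),&& a,b\in\{3,4\},\\
 g_a(x)Y_{ab}(x+\omega)-Y_{ab}(x)g_b(x+k\omega)&=\tilde F_{ab}(x),&&\text{otherwise}.
\end{align*}
The first two are solved by division. In the third, $\alpha_a/\alpha_b$ equals $2$ or $\frac12$, and the left side is the difference of two invertible operators on the scalar space $\cB^{1\times1}$.
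Real translations are isometries of that space. By \eqref{eq:gbounds}, the norm of the smaller operator times the norm of the inverse of the larger one is therefore at most
\begin{align*}
 \tfrac12e^{4\pi\delta}=\tfrac12e^{\pi/5}<0.94.
\end{align*}
The difference can be inverted by a Neumann series, with a bound that is independent of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Every $F\in\cA_{R,\sa}$ can be written as
\begin{align*}
 F=F_0+F_1S+(F_1S)^*+F^++(F^+)^*,\qquad F^+=\sum_{k\geq1}F_{k+1}S^{k+1},\qquad F_0=F_0^*.
\end{align*}
Let $X_k,Y_k$ be the functions that Lemma~\ref{lem:top} associates with $k$ and $F_{k+1}$. The series $X=\sum_{k\geq1}X_kS^k$ and $Y=\sum_{k\geq1}Y_kS^k$ converge in $\cA_R$. Put
\begin{align*}
 K^+=X+U_0YU_0^*-Y,\qquad K=K^++(K^+)^*.
\end{align*}
By \eqref{eq:Tident} we have $\cT(K^+)=\cT(X)+i[M_0,Y]$. Summing \eqref{eq:top} over $k$ gives
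\begin{align*}
 \|\cT(K^+)-F^+\|_R\leq C_s\sum_{k\geq1}\|F_{k+1}\|R^k\leq\frac{C_s}R\|F\|_R.
\end{align*}
The map $\Xi_0F=(F_1,F_0,K)$ is real linear and bounded. Using the first identity in \eqref{eq:Tident}, we obtain
\begin{align*}
 \|\cL\Xi_0F-F\|_R\leq\frac{2C_s}R\|F\|_R.
\end{align*}
Since $C_s$ does not depend on $R$, we may take $R\geq4C_s$. Then $\cL\Xi_0$ is invertible, and $\Xi_0(\cL\Xi_0)^{-1}$ is a right inverse of $\cL$.
\end{proof}

\section{Embedding into a Schr\"odinger operator}\label{sec:embed}

\subsection{Prescribing the hopping}
\

We now show that every small hopping matrix is a compression of the identity hopping. This is a simple discrete counterpart of the existence of universal connections~\cite{NR}.

\begin{lemma}\label{lem:frame}
There are constants $r_0\in(0,1]$ and $C_0\geq1$, depending only on $\omega$, and a smooth map $J\mapsto w=w(J)$ from the ball $\{\|J\|<r_0\}\subset\cB^{4\times4}$ to $\cB^{12\times4}$, such that
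\begin{align*}
 w^*w=I,\qquad w^*(x)w(x+\omega)=J(x),\qquad \|w\|\leq C_0.
\end{align*}
\end{lemma}

\begin{proof}
Since $\omega$ is irrational, there is an integer $j$ with $\theta:=\cos2\pi j\omega\in(-\frac34,-\frac14)$. Let $p=1/(1-\theta)\in(0,1)$ and
\begin{align*}
 f(x)=\bigl(\sqrt{1-p},\ \sqrt p\cos2\pi jx,\ \sqrt p\sin2\pi jx\bigr)^{\top}\in\cB^{3\times1}.
\end{align*}
Then $f^*(x)f(x+t)=1-p+p\cos2\pi jt$. This equals $1$ for $t=0$, vanishes for $t=\pm\omega$, and equals $\kappa:=-1-2\theta\in(-\frac12,\frac12)$ for $t=2\omega$.

For $\beta\in\cB^{4\times4}$ with $\|\beta\|<1$, define
\begin{align*}
 \tilde w_\beta(x)=f(x)\otimes I+f(x-\omega)\otimes\beta(x)\in\cB^{12\times4}.
\end{align*}
The values just listed imply
\begin{align*}
 \tilde w_\beta^*\tilde w_\beta=I+\beta^*\beta,\qquad
 \tilde w_\beta^*(x)\tilde w_\beta(x+\omega)=\beta(x+\omega)+\kappa\beta^*(x).
\end{align*}
Hence $w_\beta=\tilde w_\beta(I+\beta^*\beta)^{-1/2}$ satisfies $w_\beta^*w_\beta=I$.
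The smooth map $\beta\mapsto w_\beta^*\,w_\beta(\cdot+\omega)$ vanishes at $\beta=0$, and its derivative there is $\beta\mapsto\beta(\cdot+\omega)+\kappa\beta^*$.
This derivative is invertible, since translation and the involution are isometries and $|\kappa|<1$.
The inverse function theorem gives a smooth local inverse $J\mapsto\beta(J)$, and we set $w(J)=w_{\beta(J)}$. The bound on $w$ holds once $r_0$ is small enough.
\end{proof}

\subsection{An exact intertwining relation}\label{sec:exact}
\

Let $\lambda\geq4$ be a coupling constant, to be fixed in Section~\ref{sec:positive}. We use the walk \eqref{eq:U0} with
\begin{align*}
 s=\frac{r_0}{3\lambda},
\end{align*}
and we fix an $R$ for which Proposition~\ref{prop:trans} holds. By \eqref{eq:M0},
\begin{align}\label{eq:base}
 \lambda M_0=B_0+J_0S+(J_0S)^*,\qquad B_0=\lambda c\bigl(e(x)\sC+e(-x)\sC^*\bigr),\qquad J_0=\frac{r_0}3G.
\end{align}
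Note that $\|J_0\|<r_0$. For $\eps\neq0$, $\|J\|<r_0$, and $B\in\cB^{4\times4}_\sa$, we consider the potential
\begin{align}\label{eq:V}
 V_{\eps,J,B}=wBw^*+\bigl(\eps^{-1}+2\lambda\cos2\pi x\bigr)(I-ww^*)\in\cB^{12\times12}_\sa,\qquad w=w(J).
\end{align}
The additional perturbation $D$ in the next statement is needed only for Theorem~\ref{thm:diag}.

\begin{proposition}\label{prop:embed}
There is a smooth map $(\eps,D)\mapsto(J,B,K)$, defined near $(0,0)$ in $\R\times\cA^{12\times12}_{R,\sa}$ and equal to $(J_0,B_0,0)$ at $(0,0)$, with the following property. For $\eps\neq0$ there exists $W\in\cA_R^{12\times4}$ such that
\begin{align}\label{eq:embed}
 W^*W=I,\qquad (\Delta+V_{\eps,J,B}+D)W=\lambda WM_K.
\end{align}
If $D=0$ and $x\in\T$, then the spectrum of $\pi_x(\Delta+V_{\eps,J,B})$ on the orthogonal complement of $\ran\pi_x(W)$ is contained in $[\eps^{-1}-3\lambda,\eps^{-1}+3\lambda]$.
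\end{proposition}

\begin{proof}
With $w=w(J)$, let
\begin{align*}
 Q(D,J,B)=\Delta+wBw^*+2\lambda\cos(2\pi x)(I-ww^*)+D,
\end{align*}
so that $\Delta+V_{\eps,J,B}+D=\eps^{-1}(I-ww^*)+Q$. Apply Lemma~\ref{lem:elim} at $w_0=w(J_0)$ and $Q_0=Q(0,J_0,B_0)$, and define
\begin{align*}
 \Phi(\eps,D;J,B,K)=h\bigl(\eps,w(J),Q(D,J,B)\bigr)-\lambda M_K.
\end{align*}
This is a smooth map from a neighborhood of $(0,0;J_0,B_0,0)$ to $\cA^{4\times4}_{R,\sa}$. Lemma~\ref{lem:frame} gives $w^*Sw=JS$, and hence
\begin{align*}
 \Phi(0,0;J,B,K)=B+JS+(JS)^*-\lambda M_K.
\end{align*}
By \eqref{eq:base}, this vanishes at $(J_0,B_0,0)$. Its derivative there is
\begin{align*}
 (\dot J,\dot B,\dot K)\longmapsto\cL(\dot J,\dot B,-\lambda\dot K),
\end{align*}
which has a bounded right inverse $\Xi$ by Proposition~\ref{prop:trans}. The map
\begin{align*}
 (\eps,D,\zeta)\longmapsto\Phi\bigl(\eps,D;(J_0,B_0,0)+\Xi\zeta\bigr),\qquad \zeta\in\cA^{4\times4}_{R,\sa},
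\end{align*}
vanishes at the origin, and its derivative in $\zeta$ at the origin is the identity.
The implicit function theorem provides a smooth solution $\zeta(\eps,D)$ of $\Phi=0$ with $\zeta(0,0)=0$. For the corresponding $(J,B,K)$ we have $h=\lambda M_K$, and \eqref{eq:embed} is \eqref{eq:intertwine}.

We shrink the neighborhood so that $\|B-B_0\|\leq1$. If $D=0$ and $x$ is real, then $\|\pi_x(Q)\|\leq2\lambda+3$. Since $2\lambda+4\leq3\lambda$, the last assertion follows from Lemma~\ref{lem:elim}.
\end{proof}

\section{Positivity of the Lyapunov exponents}\label{sec:positive}

We verify the hypothesis of Lemma~\ref{lem:LE} for the potentials \eqref{eq:V}. The constants have to be independent of $\lambda$ and $\eps$, because $\eps$ is chosen after $\lambda$.

\begin{lemma}\label{lem:heights}
There is a constant $C_1\geq1$, depending only on $\omega$, with the following property. Let $\lambda\geq8C_1$, $\eps\neq0$, $\|J\|<r_0$, $\|B-B_0\|\leq1$, and $V=V_{\eps,J,B}$. For every $E\in\R$ there are $y_1<y_2$ in $\{\frac\delta5,\frac{2\delta}5,\frac{3\delta}5,\frac{4\delta}5\}$ such that
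\begin{align*}
 \sup_{x\in\T,\ j=1,2}\bigl\|(V(x+iy_j)-E)^{-1}\bigr\|\leq\frac{C_1}\lambda,\qquad
 \cI_V(y_2,E)-\cI_V(y_1,E)\leq C_1.
\end{align*}
\end{lemma}

\begin{proof}
For the four heights $y$ in the statement, the ellipses $\mathcal E_y=\{2\cos2\pi(x+iy):x\in\T\}$ are pairwise disjoint and lie in the disk of radius $3$ about the origin.
Let $2\rho$ be the smallest distance between two of them. This is an absolute constant.
A point of the plane has distance less than $\rho$ from at most one of the ellipses. We can therefore choose two heights $y_1<y_2$ such that both numbers
\begin{align*}
 t=\frac E{\lambda c},\qquad t'=\frac{E-\eps^{-1}}\lambda
\end{align*}
have distance at least $\rho$ from $\mathcal E_{y_1}\cup\mathcal E_{y_2}$. For the rest of the proof, the phase $z$ satisfies $\operatorname{Im}z\in\{y_1,y_2\}$.

Let $e(\vartheta_1),\dots,e(\vartheta_4)$, with $\vartheta_a\in\R$, be the eigenvalues of $\sC$. In an orthonormal eigenbasis of $\sC$, the matrix $B_0(z)-E$ is diagonal with entries $\lambda c\,(2\cos2\pi(z+\vartheta_a)-t)$.
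Since $c\geq\frac12$, we have $\|(B_0(z)-E)^{-1}\|\leq2/(\lambda\rho)$. We require $C_1\geq1/\rho$, so that this bound is at most $\frac12$. It follows that
\begin{align}\label{eq:Bbounds}
 \|(B(z)-E)^{-1}\|\leq\frac4{\lambda\rho},\qquad
 2^{-4}\leq\left|\frac{\det(B(z)-E)}{\det(B_0(z)-E)}\right|\leq2^4.
\end{align}
The identity $w^*w=I$ holds throughout $\T_\delta$. Hence $P(z)=w(z)w^*(z)$ is an idempotent of rank four, with $\|P(z)\|\leq C_0^2$.
On its range, $V(z)-E$ is similar to $B(z)-E$. On its kernel, $V(z)-E$ is multiplication by
\begin{align*}
 b(z)=\lambda(2\cos2\pi z-t'),\qquad |b(z)|\geq\lambda\rho.
\end{align*}
Therefore
\begin{align*}
 (V-E)^{-1}=w(B-E)^{-1}w^*+b^{-1}(I-P),\qquad \det(V-E)=b^8\det(B-E).
\end{align*}
The first formula and \eqref{eq:Bbounds} give $\|(V(z)-E)^{-1}\|\leq6C_0^2/(\lambda\rho)$.
To use the second, note that
\begin{align*}
 \frac{|\zeta_2-t''|}{|\zeta_1-t''|}\leq1+\frac6\rho,\qquad \zeta_j\in\mathcal E_{y_j},\quad t''\in\{t,t'\}.
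\end{align*}
Applying this to each of the twelve scalar factors of $b^8\det(B_0-E)$, and using \eqref{eq:Bbounds} once more, we find
\begin{align*}
 \cI_V(y_2,E)-\cI_V(y_1,E)\leq12\log(1+6/\rho)+8\log2.
\end{align*}
This proves the lemma for a suitable $C_1$.
\end{proof}

The heights in Lemma~\ref{lem:heights} satisfy $y_1/(y_2-y_1)\leq3$. Given $L_*>0$, we now fix $\lambda\geq8C_1$ so large that
\begin{align}\label{eq:lambda}
 \log\frac\lambda{4C_1}-3(C_1+145)\geq L_*.
\end{align}
This determines $s$ and $R$ as in Section~\ref{sec:exact}.
We then fix $\eps>0$ so small that $\eps^{-1}>5\lambda$, and so that for all $D$ near $0$ the solution $(J,B,K)$ of Proposition~\ref{prop:embed} is defined at $(\eps,D)$, satisfies $\|B-B_0\|\leq1$, and meets the smallness condition of Proposition~\ref{prop:interval}.
We denote the resulting potential $V_{\eps,J,B}$ by $V_D$. It depends smoothly on $D$.

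\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $m=12$, and take $V=V_0$ and $I_0=[-2\lambda,2\lambda]$.
Lemma~\ref{lem:heights} and Lemma~\ref{lem:LE}, with $\mu=\lambda/C_1$, show that for every real $E$
\begin{align*}
 L_{12}(E)\geq\log\frac\lambda{2C_1}-3(C_1+12)\geq L_*.
\end{align*}
This is (1).

By \eqref{eq:embed}, the range of the isometry $\pi_x(W)$ reduces $H(x)$, and on it $H(x)$ is unitarily equivalent to $\lambda\pi_x(M_K)$. Propositions~\ref{prop:interval} and~\ref{prop:embed} give
\begin{align}\label{eq:Sigma}
 I_0\subset\Sigma\subset I_0\cup[\eps^{-1}-3\lambda,\eps^{-1}+3\lambda].
\end{align}
The two intervals on the right are disjoint, which proves (2).

If $\varphi$ is continuous and supported in $I_0$, then $\varphi(H(x))=\pi_x(W)\varphi(\lambda\pi_x(M_K))\pi_x(W)^*$.
For polynomials $\psi$ we have $\tau(W\psi(\lambda M_K)W^*)=\tau(\psi(\lambda M_K))$. Approximating $\varphi$ uniformly on $I_0$ by polynomials, we obtain
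\begin{align*}
 12\int\varphi\,d\nu=4\int\varphi\,d\nu_{\lambda M_K}.
\end{align*}
Now (3) follows from Proposition~\ref{prop:interval}.

To obtain a real symmetric potential of width $24$, pass to $V\oplus\overline V$. Complex conjugation preserves the spectrum, the DOS, and the Lyapunov exponents at real energies. Moreover, $V\oplus\overline V$ is conjugate by a constant unitary matrix to
\begin{align}\label{eq:real}
 \begin{pmatrix}\operatorname{Re}V&-\operatorname{Im}V\\ \operatorname{Im}V&\operatorname{Re}V\end{pmatrix},
\end{align}
where real and imaginary parts are taken entry by entry.

For larger widths, add direct summands with the scalar potential $\eps^{-1}+2\lambda\cos2\pi x$. Their spectrum lies in the second interval of \eqref{eq:Sigma}. By Herman's bound~\cite{Herman}, their Lyapunov exponent is at least $\log\lambda\geq L_*$ at all energies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
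Let $V=V_0$, and choose an integer $N$ with $N\lambda\geq\eps^{-1}+3\lambda$. Consider the direct sum of the potentials
\begin{align*}
 V+j\lambda\quad(-N\leq j\leq0),\qquad -V+j\lambda\quad(1\leq j\leq N).
\end{align*}
The substitution $u(n)\mapsto(-1)^nu(n)$ shows that replacing $V$ by $-V$ reflects the spectrum and the Lyapunov exponents about $E=0$. Hence every summand has smallest exponent at least $L_*$ at all energies.
By \eqref{eq:Sigma}, the spectrum of the $j$th summand is the union of $[(j-2)\lambda,(j+2)\lambda]$ and a subset of $[-N\lambda,N\lambda]$.
The spectrum of the direct sum is therefore $[-(N+2)\lambda,(N+2)\lambda]$. The potential becomes real symmetric after the passage to \eqref{eq:real}.
\end{proof}

\section{Scalar potentials on coupled chains}\label{sec:diag}

We first write every Hermitian $12\times12$ matrix as a compression of a real diagonal matrix.

\begin{lemma}\label{lem:diag}
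There are a matrix $\phi\in\C^{144\times12}$ with $\phi^*\phi=I$ and a linear map $\cD$ from $\C^{12\times12}$ to the diagonal $144\times144$ matrices such that
\begin{align*}
 \phi^*\cD(A)\phi=A,\qquad \cD(A^*)=\cD(A)^*.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathbf e_a$ be the standard basis vectors of $\C^{12}$. Let $\xi_1,\dots,\xi_{144}$ enumerate the vectors $\mathbf e_a$ together with $\mathbf e_a+\mathbf e_b$ and $\mathbf e_a+i\mathbf e_b$ for $a<b$.
The matrices $\xi_j\xi_j^*$ form a real basis of the Hermitian matrices, and their sum $\Gamma$ is positive definite.
With $\eta_j=\Gamma^{-1/2}\xi_j$, the matrices $\eta_j\eta_j^*$ again form a basis, and their sum is $I$.
Let $\phi$ have rows $\eta_j^*$. Then $\phi^*\diag(t_j)\phi=\sum_jt_j\eta_j\eta_j^*$, and we let $\cD(A)$ be the diagonal matrix of the coordinates of $A$ in this basis.
\end{proof}

A second application of Lemma~\ref{lem:elim} again produces an error of infinite range. We absorb it into the parameter $D$.

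\begin{proof}[Proof of Theorem~\ref{thm:diag}]
We keep $\lambda$, $\eps$, and the potentials $V_D$ from Section~\ref{sec:positive}. Apply Lemma~\ref{lem:elim} with the constant frame $w=\phi$, with $Q=\Delta+\cD(V_D)$, and with a new small parameter $\sigma$ in place of $\eps$.
This gives a smooth self-adjoint $h(\sigma,D)$ near $(0,0)$, with
\begin{align*}
 h(0,D)=\phi^*\bigl(\Delta+\cD(V_D)\bigr)\phi=\Delta+V_D.
\end{align*}
Consider the equation
\begin{align*}
 h(\sigma,D)-\Delta-V_D-D=0
\end{align*}
in $\cA^{12\times12}_{R,\sa}$. At $\sigma=0$ its left side is $-D$. By the implicit function theorem it has a solution $D=D(\sigma)$ for small $\sigma$, and $D(\sigma)\to0$ as $\sigma\to0$.
For small $\sigma>0$ and $D=D(\sigma)$, define
\begin{align*}
 V'=\sigma^{-1}(I-\phi\phi^*)+\cD(V_D).
\end{align*}
The first term is a constant Hermitian matrix, and the second is diagonal, analytic, and real on $\T$.
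Lemma~\ref{lem:elim} provides $W'$ with $W'^*W'=I$ and $(\Delta+V')W'=W'(\Delta+V_D+D)$. Together with \eqref{eq:embed}, this gives
\begin{align*}
 (W'W)^*(W'W)=I,\qquad (\Delta+V')W'W=\lambda W'WM_K.
\end{align*}
By Proposition~\ref{prop:interval}, the spectrum of $\Delta+V'$ contains $I_0=[-2\lambda,2\lambda]$.

Let $E\in I_0$, and let $y_1<y_2$ be the heights that Lemma~\ref{lem:heights} provides for $V_D$ and $E$. With respect to the constant orthogonal splitting $\C^{144}=\ran\phi\oplus(\ran\phi)^\perp$,
\begin{align*}
 V'-E=\begin{pmatrix}V_D-E&O(1)\\ O(1)&\sigma^{-1}I+O(1)\end{pmatrix}\qquad\text{as }\sigma\to0,
\end{align*}
uniformly on $\T_\delta$ and in $E\in I_0$. The Schur complement of the lower right block is $V_D-E+O(\sigma)$. On the lines $\operatorname{Im}z=y_1,y_2$ we therefore have
\begin{align*}
 \|(V'-E)^{-1}\|&\leq C_1/\lambda+O(\sigma),\\
 \log|\det(V'-E)|&=132\log\sigma^{-1}+\log|\det(V_D-E)|+O(\sigma).
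\end{align*}
For small $\sigma$, the hypothesis of Lemma~\ref{lem:LE} thus holds for $V'$ with $\mu=\lambda/(2C_1)$, and
\begin{align*}
 \cI_{V'}(y_2,E)-\cI_{V'}(y_1,E)\leq C_1+1.
\end{align*}
That lemma and \eqref{eq:lambda} give $L_{144}(E)\geq L_*$ for all $E\in I_0$.

Finally, the passage to \eqref{eq:real} turns the constant part of $V'$ into a constant real symmetric matrix $T$ of size $288$, and turns $\cD(V_D)$ into the real diagonal matrix $\cD(V_D)\oplus\cD(V_D)$. The spectrum and the smallest nonnegative Lyapunov exponent are unchanged.
\end{proof}

\end{document}
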